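# Computing Ordinals in the Pushdown Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The well-orderings in the pushdown hierarchy (or Caucal hierarchy) have exactly the order types below $\varepsilon_0$. We consider the problem of finding the order type from a presentation. We show that its Cantor normal form is computable, uniformly for all levels, so that isomorphism of these well-orderings is decidable. This answers two questions of Beklemishev and Pakhomov. More generally, the ordinal rank of a configuration of a higher-order pushdown system is computable, and the configurations whose rank reaches a given ordinal below $\varepsilon_0$ form an effectively regular set.

**Keywords:** well-orderings, Cantor normal form, Caucal hierarchy, higher-order pushdown systems, ordinal ranks, isomorphism problem

## 1. Introduction

Finitely presented well-orderings are studied in proof theory, as systems of ordinal notations, and in automata theory, as a measure for the strength of a class of infinite structures. The two subjects meet in the pushdown hierarchy [Cau02], which is generated from the finite graphs by unfoldings and monadic second-order (MSO) interpretations. Braud and Carayol [BC10] showed that its well-orderings have precisely the order types below $\varepsilon_0$. One can also decide whether a graph of the hierarchy is a well-ordering, since its MSO-theory is decidable. This does not tell us *which* ordinal has been presented: already $\omega^\omega$ and $\omega^{\omega+1}$ have the same MSO-theory [Büc73].

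Beklemishev and Pakhomov [BP24, Section 7, Remark 3] ask whether the Cantor normal form can be computed from such a presentation, and whether isomorphism of these well-orderings is decidable. We answer both questions positively.

The earlier results known to us concern the first two levels. Level 1, with the ordinals below $\omega^\omega$, is covered by the algorithm of Khoussainov, Rubin, and Stephan for automatic ordinals [KRS05]. Gelle and Iván [GI19] compute the algebraic ordinals of Bloom and Ésik [BE10], which are given by first-order recursion schemes and lie below $\omega^{\omega^\omega}$. On higher levels, a neighboring problem is undecidable, namely equality of the trees generated by pushdown automata of order four [XS26].

Our starting point is the method by which Brütsch and Thomas [BT22] solve games in the Baire space, building on Caucal [Cau03] and Cachat [Cac03]. They replace an edge of an infinitely branching graph by *micro-steps*: pop a word under the control of a finite automaton, test the remaining stack, and push a word. They then analyze the resulting pushdown system and transfer the outcome back. We establish such a decomposition for a more general kind of edge, which we call a *jump*. A typical jump says "the target can be reached after a descent of rank $\omega^\omega$". It is not a relation between vertices, but it preserves finite unions of targets, and this turns out to be enough.

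We borrow several other tools. Pushdown stores over an arbitrary storage type are from Engelfriet [Eng91], and summaries of calls are used as in [Wal01]. Ordinal approximants of fixed points appear as logical operators in the countdown $\mu$-calculus [KK22]. For the threshold $\omega$ we count branchings, as in the work on unboundedness problems [HKO16, CPSW16].

The paper has two parts, on the presentation of ordinals and on their evaluation. Familiarity with finite automata and ordinal arithmetic is assumed.

## 2. Presentation

### 2.1. Higher-order pushdown systems

Let $F$ be a finite set of symbols. An *$F$-store* is a set $S$ with a partial function $f\colon S\to S$ for each $f\in F$. A *homomorphism* is a map $h$ with $h(f(v))=f(h(v))$, where one side is defined iff the other is.

If $F$ has a designated symbol $\mathrm{push}$, the set $S^+$ of nonempty words, or *stacks*, is again an $F$-store:
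$$f(xv)=x\,f(v)\quad(f\ne \mathrm{push}),\qquad \mathrm{push}(xv)=x\,v\,\mathrm{push}(v).$$
The map $\mathrm{top}\colon xv\mapsto v$ is a homomorphism. Sets of the form $\mathrm{top}^{-1}X$ are called *lifted*. We also view $S^+$ as a store over $F^+=F\cup\{\mathrm{pop}\}$, where $\mathrm{pop}(xv)=x$ is defined for $x\neq\varepsilon$.

Let $S_0$ be a finite alphabet with all constant functions. To pass from $S_n$ to $S_{n+1}=S_n^+$, we first give $S_n$ a new designated symbol $\mathrm{push}$, interpreted by the identity. Then $S_n$ is the usual store of stacks of order $n$. We denote its signature by $F_n$.

For a tuple $\bar X$ of sets, let $\bar X(v)$ be the bit vector recording which of them contain $v$. Every subset of $S_0$ is *regular*. A subset of $S_{n+1}$ is regular if, for some tuple $\bar X$ of regular subsets of $S_n$, membership of $v_1\dots v_h$ is decided by a finite automaton reading $\bar X(v_1)\dots\bar X(v_h)$ (cf. [BM04]). By induction on $n$, the regular sets form an effective Boolean algebra with decidable emptiness. For finite $Q$ we identify subsets of $Q\times S$ with $Q$-tuples of subsets of $S$.

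A *rule* is a tuple $(q,G,f,q')$ with states $q,q'\in Q$, a *guard* $G\subseteq S$, and $f\in F\cup\{\mathrm{id}\}$. It allows the *steps* $(q,v)\to(q',f(v))$ for $v\in G$. A *pushdown system of order $n$* is a finite set of rules over $S_n$ with regular guards.

### 2.2. Ranks

We declare some rules of a system to be *ticks*. The *rank* is the least function from configurations to $\mathrm{Ord}\cup\{\infty\}$ such that $\mathrm{rank}(d)\le\mathrm{rank}(c)$ for every step $c\to d$, and $\mathrm{rank}(d)+1\le\mathrm{rank}(c)$ for every tick. It is $\infty$ iff some path from $c$ has infinitely many ticks.

As an example of order 2, consider the stacks $[\#][\bot a^{k_1}]\dots[\bot a^{k_h}]$. If the top symbol is $\bot$, the system removes the last 1-stack with a tick. If it is $a$, the system removes this symbol and copies the last 1-stack any number of times. The rank is $\omega^{k_1}+\dots+\omega^{k_h}$. An initial phase that pushes arbitrarily many letters $a$ gives the rank $\omega^\omega$.

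In this example ranks grow by duplication. They can also grow without any use of the outermost stack, as in a system of lower order. In general both effects occur, nested to transfinite depth.

### 2.3. Well-orderings and the normal form problem

We use the following results of Carayol and Wöhrle [CW03], whose constructions are effective. Each level $n\geq 1$ of the hierarchy is closed under MSO-transductions. Every graph of level $n$ whose vertices are all reachable from one vertex is isomorphic to the *$\varepsilon$-contraction* of an edge-labelled pushdown system of order $n$. Here, following [Pak15], edges are given by the paths with a label $\varepsilon^*a$, and the vertices are the configurations reachable by such edges from the initial one.

Given a well-ordering in the hierarchy, add a greatest element and direct all edges downwards. Represent this graph as an $\varepsilon$-contraction, and let the rules not labelled $\varepsilon$ be the ticks. The initial configuration is the added element, and its rank is the order type we are looking for. So it suffices to compute ranks.

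## 3. Evaluation

### 3.1. Main result and proof strategy

**Theorem 3.1.** *Let a pushdown system with ticks, of any order, be given.*

*(a) It is decidable whether a given configuration has rank $\infty$. If not, its rank is below $\varepsilon_0$, and the Cantor normal form of the rank can be computed.*

*(b) For a given $\tau<\varepsilon_0$, the configurations of rank at least $\tau$ form a regular set, which can be computed.*

**Corollary 3.2.** *The Cantor normal form of a well-ordering in the pushdown hierarchy is computable from its presentation. Isomorphism and embeddability of such well-orderings are decidable.*

This includes the well-ordered frontiers of trees generated by safe recursion schemes, as these trees belong effectively to the hierarchy [KNU02, Cau02].

The proof is an induction on the order. For this we need a class of properties that contains "rank at least $\tau$" and is preserved when one order is removed. We obtain it by allowing transfinite iterations of jumps.

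The first step replaces a jump on $S^+$ by micro-steps, of which only one is still a jump, and this one never pops. The second step writes a rank as a finite sum of values of single stack letters. The third step describes when such a value reaches a threshold, using two jumps on $S$ that correspond to the two effects of Section 2.2. The fourth step transfers this description back to $S^+$.

The first step depends on a finite piece of information that we do not compute. So the construction only yields a finite list of candidates, one of which is correct. The last step shows that such lists suffice for an algorithm.

### 3.2. Some preliminaries

An *$\omega$-power* is an ordinal $\omega^\alpha$. The ordinals below it are closed under addition and under the natural sum. We call $\omega^{\omega^\gamma}$ *principal* if $\gamma<\varepsilon_0$. The ordinals below a principal ordinal are also closed under multiplication. We extend the ordinals by $-\infty$ and $\infty$. A sum with a summand $-\infty$ is $-\infty$, and any other sum with a summand $\infty$ is $\infty$.

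#### 3.2.1. Jumps

For a finite set of rules, let $\Diamond Z$ be the set of configurations with a step into $Z$, and $\Diamond^*Z$ the set of those with a possibly empty path into $Z$. An operator $J$ on sets is *additive* if $J\emptyset=\emptyset$ and $J(Z\cup Z')=JZ\cup JZ'$.

**Definition 3.3.** We call $(\Diamond,J)$ a *jump pair* if $J$ is additive and, for all $Z$,
$$JZ\subseteq\Diamond^*Z,\qquad \Diamond JZ\subseteq JZ .$$
For a *target* $Y$ put $J^0Y=\Diamond^*Y$, $J^{\alpha+1}Y=JJ^\alpha Y$, and take intersections at limits. These *stages* decrease and are closed under $\Diamond$. The *rank* of $c$ is the largest $\alpha$ with $c\in J^\alpha Y$. It is $-\infty$ if $c$ lies in no stage and $\infty$ if $c$ lies in all.

For additive $K$, we say that *almost all $K$-successors* of $c$ have a property if $c\notin KZ$, where $Z$ is the set of configurations without it. By additivity, finitely many such statements can be combined. Suppose that $KZ\subseteq\Diamond^*Z$ for all $Z$. Then almost all $K$-successors of $c$ are reachable from $c$, and $(\Diamond,\Diamond^*K)$ is a jump pair.

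A *ranking* for $K$ is a function $g$ such that, for each $c$, all successors $d$ satisfy $g(d)\le g(c)$, and almost all $K$-successors satisfy $g(d)+1\le g(c)$. The rank for $(\Diamond,\Diamond^*K)$ is a ranking. It is the least one that is nonnegative on $Y$, since for any such $g$ the set $\{g\ge\alpha\}$ contains stage $\alpha$, by induction on $\alpha$. The rank of Section 2.2 is the case where $K$ takes predecessors along ticks and $Y$ contains all configurations.

#### 3.2.2. Operators on stores

We consider operators that assign a tuple of subsets of $S$ to each $F$-store $S$ and each tuple of subsets of $S$. Let $\mathcal O(F)$ be the least class of such operators with the following properties.

1. It contains the Boolean operations and the preimages $f^{-1}$, and it is closed under composition, tupling, and projection.
2. It contains the least solutions of *positive systems*. These are finite systems of equations $Z_m=\varphi_m$, where $\varphi_m$ is a positive Boolean combination of arguments and of sets $f^{-1}Z_{m'}$ with $f\in F\cup\{\mathrm{id}\}$.
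3. Let $J(\bar P,Z)$ and the guards $G(\bar P)$ of $\Diamond$ be in $\mathcal O(F)$. Suppose that $(\Diamond,J)$ is a jump pair on every $F$-store, for all values of the parameters $\bar P$. We then speak of an *$\mathcal O(F)$-pair*. For principal $\theta$, the *power* $(\bar P,Y)\mapsto J^\theta Y$ is in $\mathcal O(F)$.

Operators are given by expressions. Our algorithms do not check the hypothesis of item 3, and they also halt on expressions that violate it. An object is *listable* if we can compute a finite list that contains a correct description of it.

Let $\mathcal B$ be a deterministic finite automaton that reads bit vectors, and let $\bar X$ be a tuple of subsets of $S$. The *annotated store* $S\otimes\mathcal B$ consists of the pairs $(p,v)$ of a state and an element of $S$, with
$$f(p,v)=(p,f(v))\quad(f\neq\mathrm{push}),\qquad \mathrm{push}(p,v)=(p\cdot\bar X(v),\mathrm{push}(v)).$$

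**Lemma 3.4.** *(a) Operators in $\mathcal O(F)$, and all stages of $\mathcal O(F)$-pairs, commute with preimages under homomorphisms.*

*(b) An operator in $\mathcal O(F)$, evaluated on $S\otimes\mathcal B$, is effectively an operator in $\mathcal O(F)$ evaluated on $S$, with additional arguments $\bar X$. The same holds for $\mathcal O(F)$-pairs.*

**Proof.** Part (a) follows by induction on expressions, with an induction on stages in items 2 and 3. For (b), replace each set by the tuple of its components, one for each state of $\mathcal B$. Preimages under $\mathrm{push}$, and rules that use it, become case distinctions on $\bar X$. The hypothesis of item 3 is preserved because $S\otimes\mathcal B$ is a store for every $\bar X$. ∎

#### 3.2.3. Separable operators

Let $w\in S^+$ have the nonempty prefixes $w_1,\dots,w_h$. For subsets $\bar X$ of $S^+$, we put $w\in\mathcal B[\bar X]$ if $\mathcal B$ accepts $\bar X(w_1)\dots\bar X(w_h)$. An operator on the stores $S^+$ is *separable* if each of its components has the form
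$$\bar X\mapsto\mathcal B[\chi(\bar X)]\qquad\text{with }\chi\in\mathcal O(F),$$
where $\mathcal B$ and $\chi$ do not depend on $S$. Note that $\chi$ is evaluated in $S^+$ but does not use $\mathrm{pop}$.

**Lemma 3.5.** *The separable operators are effectively closed under composition. They include $\mathcal O(F)$, the operator $\mathrm{pop}^{-1}$, and the least solutions of positive systems over $F^+$. For lifted arguments, the value of a separable operator on one-letter stacks is given by an operator of $\mathcal O(F)$ on $S$.*

**Proof.** The claims on $\mathcal O(F)$ and $\mathrm{pop}^{-1}$ are immediate. The last claim follows from Lemma 3.4(a), applied to $\mathrm{top}$.

Operators of the form $\mathcal B[\cdot]$ compose by running automata in cascade. So for composition it remains to treat $\psi(\mathcal B[\bar X])$ with $\psi\in\mathcal O(F)$, where $\mathcal B$ may have several accepting sets. Let $p(w)$ be the state reached on the proper prefixes of $w$. The map $w\mapsto(p(w),w)$ is an $F$-homomorphism into $S^+\otimes\mathcal B$. The set $\mathcal B[\bar X]$ is the preimage of a set whose components are Boolean combinations of $\bar X$. By Lemma 3.4 there are $\psi_p\in\mathcal O(F)$ such that $w\in\psi(\mathcal B[\bar X])$ iff $w\in\psi_{p(w)}(\bar X)$. This is separable.

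Consider a positive system over $F^+$. For a set $I$ of indices, let $xv\in Z_{m,I}$ mean that $xv\in Z_m$ has a finite derivation within $xS^+$, in which pops to $x$ are allowed as assumptions for the indices in $I$. Cutting derivations at the returns from a push shows that these sets are the least solution of a positive system over $F$. Its equation for $Z_{m,I}$ arises from $\varphi_m$ by replacing

- $\mathrm{pop}^{-1}Z_{m'}$ with the truth value of $m'\in I$,
- $\mathrm{push}^{-1}Z_{m'}$ with $\bigcup_{I'}\bigl(\mathrm{push}^{-1}Z_{m',I'}\cap\bigcap_{l\in I'}Z_{l,I}\bigr)$,
- any other $f^{-1}Z_{m'}$ with $f^{-1}Z_{m',I}$.

The sets $I(w)=\{m\mid w\in Z_m\}$ satisfy $I(xv)=\{m\mid xv\in Z_{m,I(x)}\}$, with $I(\varepsilon)=\emptyset$. Hence a finite automaton computes them. ∎

The following statement is the core of the proof.

**Theorem 3.6.** *On the stores $S^+$, every operator in $\mathcal O(F^+)$ is separable, and a separated form is listable.*

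By Lemma 3.5 and induction on expressions, only powers remain to be treated. In Sections 3.3 to 3.6 we fix a pair $(\Diamond,J)$ with state set $Q$ and parameters $\bar P$. We assume that it is a jump pair on every store $S^+$, and that $J$ and the guards are separable. We show that $J^\theta$ is separable.

### 3.3. Decomposing a jump into micro-steps

By a product construction, $J$ and the guards are described by one operator $\chi(\bar P,Z)$ and one automaton, with initial state $a_0$ and accepting sets $B_q$ and $B_G$. Writing $\chi^Z(w)$ for the bit vector at $w$, we have
$$(q,w)\in JZ\iff a_0\cdot\chi^Z(w_1)\cdots\chi^Z(w_h)\in B_q .$$
A guard $G$ holds at $w$ iff $a_0\cdot\chi^\emptyset(w_1)\cdots\chi^\emptyset(w_h)\in B_G$.

A *model* is an $F$-store $U$ with values for $\bar P$ and for a target $Y\subseteq Q\times U$. We equip $U^+$ with the lifted values, so that $\chi^\emptyset(xu)=\chi^\emptyset(u)$. For $x\in U^*$, let $a\cdot x$ be the state reached from $a$ on the vectors $\chi^\emptyset$ of the letters of $x$. Disjoint unions of models are models, and by Lemma 3.4(a) the operator $\chi$ acts on each component separately.

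We use triples $(a,q,x)$ with $x\in U^*$, where the state $a$ stands for a stack lying below $x$. The *original steps* apply the rules of $\Diamond$ to $(q,x)$ and keep $a$. Here a guard $G$ is tested by $a\cdot x\in B_G$, and a pop may remove the last letter.

The *type* of a letter $u$ consists of $\chi^\emptyset(u)$ and of the triples $(a,q,q')$ such that original steps lead from $(a,q,u)$ to $(a,q',\varepsilon)$. By Lemma 3.5, types are defined by operators in $\mathcal O(F)$. (Whenever we apply that lemma, we represent an empty stack by a copy of the current state that has no steps.)

Let $A$ be the set of states $a_0\cdot y$, where $y$ ranges over the words over all models. For $q\in Q$ and any such word $z$, define the *search mode* $\langle q,z\rangle=(B,H)$ by
$$B=\{a\mid a\cdot z\in B_q\},\qquad H=\{(a,q')\mid\text{original steps lead from }(a,q,z)\text{ to }(a,q',\varepsilon)\}.$$
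The mode $\langle q,uz\rangle$ is determined by $t=\langle q,z\rangle$ and the type of $u$. We denote it by $u\cdot t$. So $A$ and the search modes can be computed from the set of types that occur in some model. This set is the only information that we do not compute. It is a subset of a known finite set, and hence listable.

For $a\in A$ and a search mode $t=(B,H)$, we define an operator in $\mathcal O(F)$ by
$$V_{a,t}Z=\{u\mid a\cdot\chi^Z(u)\in B\}.$$
The next lemma takes the place of the decomposition of prefix-recognizable edges in [BT22]. A jump pops a word $z$, tests the stack $x$ below, and finishes without any further pop.

**Lemma 3.7.** *The operator $V_{a,t}$ is additive on every model. For $Z\subseteq Q\times U^+$, we have $(q,w)\in JZ$ iff there is a factorization $w=xuz$ with*
$$xu\in V_{a_0\cdot x,\langle q,z\rangle}Z,$$
*where this operator is evaluated in $U^+$.*

**Proof.** Take models $U_1,\dots,U_h$, letters $u_i\in U_i$, and sets $Z_i\subseteq Q\times U_i$. The condition
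$$a_0\cdot\chi^{Z_1}(u_1)\cdots\chi^{Z_h}(u_h)\in B_q\tag{1}$$
says that $(q,u_1\dots u_h)\in JZ'$ over the disjoint union of the models, where $Z'$ is the lifted union of the $Z_i$. So (1) is additive in the tuple $(Z_1,\dots,Z_h)$.

For the first claim, write $a=a_0\cdot y$ and $t=\langle q,z\rangle$. Apply (1) to $yuz$, with empty sets at all letters other than $u$.

For the second claim, let each $U_i$ be a copy of $U^+$, and take $u_i=w_i$ and $Z_i=Z$. Then (1) says that $(q,w)\in JZ$. By additivity, it holds iff it holds for some $i$ after all sets other than $Z_i$ have been emptied. This is the stated condition, with $xu=w_i$. ∎

We now define the micro-step system over a model $U$. Its set $M$ of *modes* consists of $Q$, the search modes, and a mode $\mathrm{end}$. Its configurations are the triples $(a,m,x)\in A\times M\times U^*$. Those with $x=\varepsilon$ are *exits* and have no steps. Let $E_m$ be the set of exits of mode $m$. Besides the original steps, there are the following steps from a nonempty stack $w=xu$:

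- $(a,q,w)\to(a,\langle q,\varepsilon\rangle,w)$ starts a search, and $(a,t,xu)\to(a,u\cdot t,x)$ continues it.
- $(a,t,w)\to(a,q',w)$ abandons the search, if $t=(B,H)$ and $(a\cdot w,q')\in H$.
- $(a,q,w)\to(a,\mathrm{end},w)$ if $(q,u)\in Y$, and $(a,\mathrm{end},xu)\to(a,\mathrm{end},x)$.

Let $RZ$ be the set of configurations from which these steps lead to $Z$. The last part of a jump is the additive operator $\Lambda$, whose values contain only configurations in search modes:
$$(a,t,xu)\in\Lambda Z\iff xu\in V_{a\cdot x,t}\{(q,w)\in Q\times U^+\mid(a,q,w)\in Z\}.$$

A *shift* is a map $\sigma\colon(a\cdot x,m,y)\mapsto(a,m,xy)$, for fixed $a$ and $x$. If $c$ is not an exit, then $\sigma$ maps the successors of $c$ onto those of $\sigma c$. Moreover, for $K=\Lambda$,
$$\sigma c\in KZ\iff c\in K\sigma^{-1}Z.\tag{2}$$
This follows from Lemma 3.4(a), since $y\mapsto xy$ is an $F$-homomorphism of $U^+$ that respects lifted sets.

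**Lemma 3.8.** *(a) $\Lambda Z\subseteq RZ$ for all $Z$.*

*(b) The rank of $(q,w)$ for $J$, with the lifted target $Y$, equals the rank of $(a_0,q,w)$ for $R\Lambda$, with target $E_{\mathrm{end}}$.*

**Proof.** (a) By shifting, it suffices to consider $(a,t,u)\in\Lambda Z$. Write $a=a_0\cdot y$ and $t=\langle q,z\rangle$, with $y$ and $z$ over two further models, and work over the disjoint union of the three. Put $Z'=\{(q',yw)\mid w\in U^+,\ (a,q',w)\in Z\}$. The homomorphism $w\mapsto yw$ gives $yu\in V_{a,t}Z'$. By Lemma 3.7,
$$(q,yuz)\in JZ'\subseteq\Diamond^*Z'.$$
Along a path, a component of the union that has disappeared from the stack cannot reappear. So a path into $Z'$ first removes $z$, reaching some $(q',yu)$, and then stays above $y$. Its first part shows that the search can be abandoned to $q'$. Its second part leads from $(a,q',u)$ to $Z$.

(b) An abandoned search has the effect of a sequence of original steps. Hence the two systems have the same reachability relation on $Q\times U^+$, and their stages 0 agree there. By Lemma 3.7, a search followed by $\Lambda$ is exactly a jump. So if the stages $\alpha$ agree, then stage $\alpha+1$ of the micro-step system restricts to $\Diamond^*JJ^\alpha Y=J^{\alpha+1}Y$. The limit case is clear. ∎

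### 3.4. Summarizing the work on a letter

A *summary* is a tuple $s=(a,m,u,m')$ such that steps lead from $(a,m,u)$ to $(a,m',\varepsilon)$. Let $N$ be the set of summaries. For any set $T$ of tuples of this shape, let $K_T$ be the operator that skips one summary from $T$:
$$(a,m,xu)\in K_TZ\iff (a\cdot x,m,u,m')\in T\cap N\text{ and }(a,m',x)\in Z\text{ for some }m'.$$
From now on, $K$ denotes $\Lambda$ or an operator $K_T$. In either case $K$ is additive and satisfies (2), and $KZ\subseteq RZ$.

Let $r_K^{m'}$ be the rank for $RK$ with target $E_{m'}$. The *value* of $s$ is $|s|_K=r_K^{m'}(a,m,u)$. We abbreviate $|s|_{K_T}$ by $|s|_T$.

An *$m'$-decomposition* of $(a,m,u_1\dots u_h)$ is a sequence of summaries
$$s_j=(a\cdot u_1\dots u_{j-1},\,m_j,\,u_j,\,m_{j-1})\qquad(1\le j\le h)$$
with $m_0=m'$ and $m_h=m$. Thus $s_h$ is executed first. A function $W\colon N\to\mathrm{Ord}\cup\{\infty\}$ is *$K$-admissible* if each $s=(a,m,u,m')\in N$ satisfies
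$$W(s_1)+\dots+W(s_h)+i\le W(s)\tag{3}$$
for every $m'$-decomposition $s_1,\dots,s_h$ of $d$. Here $d$ ranges over all successors of $(a,m,u)$, with $i=0$, and over almost all its $K$-successors, with $i=1$.

**Lemma 3.9.** *(a) The rank $r_K^{m'}(c)$ is the maximum of $|s_1|_K+\dots+|s_h|_K$ over the $m'$-decompositions of $c$, and $-\infty$ if there is none.*

*(b) The value $|\cdot|_K$ is the least $K$-admissible function.*

*(c) Let $\eta\geq 1$. If $|s|_K\ge\eta$ for all $s\in T\cap N$, then $|s|_K\ge\eta\cdot|s|_T$ for all $s\in N$.*

**Proof.** For a summary $s=(a\cdot x,m,u,m'')$ we claim that
$$r_K^{m'}(a,m,xu)\ge r_K^{m'}(a,m'',x)+|s|_K.\tag{4}$$
This is clear if $\alpha=r_K^{m'}(a,m'',x)$ is $\pm\infty$. Otherwise, pull $r_K^{m'}$ back along the shift and subtract $\alpha$ on the left, replacing smaller values by $-\infty$. By (2) the result is a ranking. It is nonnegative at the exit of mode $m''$, so it bounds $r_K^{m''}$. This proves (4). By iteration we get "$\ge$" in (a). As $r_K^{m'}$ is a ranking, it follows that $|\cdot|_K$ is admissible.

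Now let $W$ be admissible. Let $g^{m'}(c)$ be the maximum of $W(s_1)+\dots+W(s_h)$ over the $m'$-decompositions of $c$. Then
$$g^{m'}(\sigma d)=\max_{m''}\bigl(g^{m'}(a,m'',x)+g^{m''}(d)\bigr).$$
Each $g^{m''}$ satisfies the conditions for a ranking at one-letter stacks. This is (3) if the exit of mode $m''$ is reachable, and otherwise $g^{m''}$ is $-\infty$ on all reachable configurations. Since there are finitely many $m''$, the displayed equation and (2) give these conditions at all stacks. Hence $r_K^{m'}\le g^{m'}$, which completes (a) and (b).

For (c), replace each ordinal value $\alpha$ of $r_K^{m'}$ by the largest $\gamma$ with $\eta\gamma\le\alpha$. By (4), this is a ranking for $K_T$. ∎

The *call graph* has an edge from $s=(a,m,u,m')$ to each member of an $m'$-decomposition of a successor of $(a,m,u)$. Such a decomposition has at most two members, with letters $u$ or $f(u)$. So the edges are given by finitely many rules over $U$, with state set $A\times M\times M$. Let $\Diamond_N$ be their predecessor operator. By Lemma 3.9(b), values do not increase along edges. For principal $\theta$ we put
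$$
\begin{aligned}
N_K&=\{s\in N\mid |s|_K\ge1\},\\
L_KT&=\{(a,m,u,m')\mid(a,m,u)\in RKRK_TRE_{m'}\},\\
C_\theta T&=\{s\in N\mid|s|_T\ge\theta\}.
\end{aligned}
$$
The operator $L_K$ passes one tick and then enters a summary from $T$. The operator $C_\theta$ asks for $\theta$ many summaries from $T$.

**Lemma 3.10.** *The sets $N$ and $N_K$, the guards of $\Diamond_N$, and the operator $L_K$ are defined in $\mathcal O(F)$. On every model, $(\Diamond_N,L_K)$ and $(\Diamond_N,C_\theta)$ are jump pairs.*

**Proof.** The operator $\Lambda$ and the guards of the micro-steps are separable. So Lemma 3.5 applies, in this order, to $R$, to $N$, to $K_T$, and to the compositions that define $N_K$ and $L_K$. The guards of $\Diamond_N$ only refer to $N$ and to the guards of the micro-steps.

The operator $L_K$ is additive by its definition. The natural sum of rankings for $K_T$ and $K_{T'}$ is a ranking for $K_{T\cup T'}$, so $C_\theta$ is additive.

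Both $L_KT$ and $C_\theta T$ consist of summaries with $|s|_T\ge1$. Such summaries lie in $\Diamond_N^*T$, because the function that is $\infty$ on this set and $0$ elsewhere is $K_T$-admissible.

Finally, $C_\theta T$ is closed under $\Diamond_N$ since values do not increase along edges. Suppose that a member of an $m'$-decomposition of $d$ lies in $L_KT$. Shifting the condition that defines $L_KT$ gives $d\in RKRK_TRE_{m'}$. So $L_KT$ is closed under $\Diamond_N$ as well. ∎

### 3.5. Expressing a threshold

Fix $K$ and a principal ordinal $\xi$. Let $\rho(s)$ be the rank of $s$ for $L_K$ with target $N$. We show that $\rho$ and the stages of $C_\xi$ together control the value of $s$.

**Lemma 3.11.** *Let $s\in N$, and let $e$ be an ordinal.*

*(a) We have $|s|_K\ge\rho(s)$. If $s\in C_\xi^eN_K$, then $|s|_K\ge\xi^e$.*

*(b) Let $\kappa$ be an infinite $\omega$-power. If $\rho(s)<\kappa$ and $s\notin C_\xi^eN_K$, then $|s|_K<(\kappa\xi)^e$.*

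*(c) If $\rho(s)<k<\omega$ and $|s|_{N_K}<\omega$, then $|s|_K\le k\cdot|s|_{N_K}$.*

**Proof.** (a) Suppose that all values in $T$ are at least $\alpha$. Then those in $L_KT$ are at least $\alpha+1$, by (4), and those in $C_\xi T$ are at least $\alpha\xi$, by Lemma 3.9(c). Both claims follow by induction on the stages.

For (b) and (c) we need an observation. Let $T\subseteq N$, and let $s=(a,m,u,m')$ satisfy $\rho(s)\ne\infty$. For $d$, $i$, and $s_1,\dots,s_h$ as in (3), the following hold:

1. $|s_1|_K+\dots+|s_h|_K+i\le|s|_K$.
2. $|s_1|_T+\dots+|s_h|_T\le|s|_T$.
3. $\rho(s_j)\le\rho(s)$ for all $j$. The inequality is strict if $i=1$, or if $s_l\in N_K$ for some $l>j$.

We may assume that $d$ is reachable from $(a,m,u)$. Then items 1 and 2 follow from Lemma 3.9. For item 3, put $X=L_K^{\rho(s)}N$ and $Z=RK_XRE_{m'}$. Since $s\notin L_KX$, we have $(a,m,u)\notin RKZ$. Hence $d\notin RKZ$, and almost all $K$-successors lie outside $Z$. Now $s_j\in X$ implies $d\in Z$, which settles the case $i=1$. If $s_j\in L_KX$, or if $s_j\in X$ and $s_l\in N_K$ for some $l>j$, then shifting gives $d\in RKZ$. This settles the other cases.

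(b) We use induction on $e$. The cases of $0$ and of limits are immediate. For the step from $e$ to $e+1$, put $T=C_\xi^eN_K$ and $\eta=(\kappa\xi)^e$. Both $\eta$ and $\eta\kappa$ are $\omega$-powers. Define
$$
W(s)=\begin{cases}
\infty&\text{if }\rho(s)\ge\kappa\text{ or }|s|_T=\infty,\\
|s|_K&\text{otherwise, if }|s|_T=0,\\
\eta\,(\kappa\,|s|_T+\rho(s))&\text{otherwise.}
\end{cases}
$$
Call $s$ *light* in the second case and *heavy* in the third. A light summary is not in $T$, so it has $W(s)<\eta$ by the induction hypothesis.

We verify (3). For light $s$, all $s_j$ are light, and (3) is item 1. Let $s$ be heavy. By items 2 and 3, each $s_j$ is light or heavy. If all are light, the left side of (3) is at most $\eta\le W(s)$.

Otherwise, let $s_j$ be the last heavy member. Each earlier summand is $\eta\kappa|s_l|_T$ plus a remainder below $\eta\kappa$, and these remainders are absorbed by what follows. By item 2,
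$$W(s_1)+\dots+W(s_j)\le\eta\kappa\,|s|_T+\eta\,\rho(s_j).$$
The remaining summands, including $i$, add up to at most $\eta$. If their sum is positive, then $\rho(s_j)<\rho(s)$ by item 3. So (3) holds.

By Lemma 3.9(b) we have $|s|_K\le W(s)$. If $\rho(s)<\kappa$ and $s\notin C_\xi T$, then $|s|_T<\xi$, and hence $W(s)<\eta\kappa\xi=(\kappa\xi)^{e+1}$.

(c) Take $T=N_K$. Let $W(s)=\infty$ if $\rho(s)\ge k$ or $|s|_T\ge\omega$. Otherwise, let $W(s)=0$ if $|s|_T=0$, and $W(s)=k(|s|_T-1)+\rho(s)+1$ if $|s|_T>0$. In these two cases $W(s)\le k|s|_T$, and we again call $s$ light or heavy. Light summaries have $|s|_K=0$, so (3) holds as before when no member is heavy. If $s_j$ is the last heavy member, the left side of (3) is at most $k(|s|_T-1)+\rho(s_j)+1+i$. By item 3, this is at most $W(s)$. ∎

With each principal $\theta=\omega^{\omega^\gamma}$ we associate two ordinals $\xi$ and $\beta$ such that $\theta=\xi^\beta$. For $\theta=\omega$ take $\xi=\omega$ and $\beta=1$. Otherwise write $\gamma=\gamma'+\omega^\delta$, splitting off the last term of the Cantor normal form, and take
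$$\xi=\omega^{\omega^{\gamma'}},\qquad\beta=\omega^{\omega^\delta}.$$
In this case $\xi$ and $\beta$ are principal, $\xi<\theta$, and
$$(\kappa\xi)^e<\theta\qquad\text{for all }\kappa<\theta\text{ and }e<\beta.\tag{5}$$
Indeed, $\kappa\xi\le\xi^{\beta'}$ for some $\beta'<\beta$, and $\beta'e<\beta$.

**Proposition 3.12.** *For principal $\theta$ we have*
$$\{s\in N\mid|s|_K\ge\theta\}=L_K^\theta N\;\cup\;C_\xi^\beta N_K.\tag{6}$$
*This set and the operator $C_\theta$ are defined in $\mathcal O(F)$.*

**Proof.** The inclusion "$\supseteq$" is Lemma 3.11(a). For $\theta=\omega$, the converse is Lemma 3.11(c). Let $\theta>\omega$, and let $s\in N$ lie outside the right side. Then $\rho(s)<\kappa$ for some infinite $\omega$-power $\kappa<\theta$, and $s\notin C_\xi^eN_K$ for some $e<\beta$. So $|s|_K<\theta$ by Lemma 3.11(b) and (5).

Next we define $C_\omega$. Call an edge of the call graph *branching* if it comes from a decomposition with two members that both have $|\cdot|_T\ge1$. Let $\Diamond_T$ be the predecessor operator of these edges. Then $(\Diamond_N,\Diamond_N^*\Diamond_T)$ is an $\mathcal O(F)$-pair. Let $\mathrm{br}_T(s)$ be its rank, with target $N$.

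A path from $s$ with $k$ branching edges gives $|s|_T\ge k$. Conversely, for finite $\mathrm{br}_T(s)$ we have
$$|s|_T\le2^{\mathrm{br}_T(s)}.\tag{7}$$
To see this, let $W(s)=0$ if $|s|_T=0$. Otherwise let $W(s)=2^{\mathrm{br}_T(s)}$, read as $\infty$ for an infinite exponent. If two members of a decomposition have positive $W$, both are reached by branching edges. A skip from a one-letter stack ends in an exit. So $W$ is $K_T$-admissible, which gives (7). It follows that $C_\omega T=(\Diamond_N^*\Diamond_T)^\omega N$.

For $\theta>\omega$, equation (6) with $K=K_T$ expresses $C_\theta T$ by powers of $L_{K_T}$ and of $C_\xi$. By Lemma 3.10 and induction on $\theta$, every $C_\theta$ is in $\mathcal O(F)$. Then (6) is a definition in $\mathcal O(F)$ for every $K$. ∎

### 3.6. Transferring the result back

We can now finish the proof of Theorem 3.6. First let the parameters and the target be lifted from a model $U$. We use Lemmas 3.8(b) and 3.9(a), and the fact that $\theta$ is an $\omega$-power. They show that $(q,w)\in J^\theta Y$ iff $(a_0,q,w)$ has an $\mathrm{end}$-decomposition with a member $s$ such that $|s|_\Lambda\ge\theta$.

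A finite automaton can guess such a decomposition while it reads $w$. By Lemma 3.10 and Proposition 3.12, the information that it needs about a letter is provided by an operator $\psi\in\mathcal O(F)$. After determinization, each component of $J^\theta Y$ has the form $\mathcal B[\mathrm{top}^{-1}\psi(\bar P,Y)]$, where $\mathcal B$ and $\psi$ do not depend on the model.

Now let $\bar P$ and $Y$ be arbitrary on $S^+$. Take $U=S^+$ as the model, and let $\iota\colon S^+\to U^+$ send a stack to the sequence of its nonempty prefixes. This map is an $F^+$-homomorphism, it commutes with taking prefixes, and $\mathrm{top}\circ\iota$ is the identity. So preimages under $\iota$ commute with separable operators, and hence with all stages of $J$. Each component of $J^\theta Y$ therefore equals $\mathcal B[\psi(\bar P,Y)]$, as required.

Given separated forms of $J$ and the guards, and given the set of types that occur in models, the whole construction is effective. We carry it out for all candidates for these data, omitting any step that would leave the resulting sets $A$ and $M$. This yields the list. ∎

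### 3.7. Computing the normal form

We return to the stores $S_n$. An operator in $\mathcal O(F_n\cup\{\mathrm{push}\})$ becomes one in $\mathcal O(F_n)$ when the new symbol is replaced by $\mathrm{id}$.

**Proposition 3.13.** *On regular subsets of $S_n$, the value of an operator in $\mathcal O(F_n)$ is regular and listable. It is computable if the expression contains no power.*

**Proof.** On $S_0$ we evaluate directly, since stages are constant from $|Q\times S_0|$ on. Regular arguments in $S_{n+1}$ have the form $\mathcal B[\mathrm{top}^{-1}\bar X]$ with $\bar X$ regular in $S_n$. By Theorem 3.6 and Lemmas 3.5 and 3.4(a), the value has the form $\mathcal B'[\mathrm{top}^{-1}\chi(\bar X)]$. We apply the induction hypothesis to $\chi$. Without powers only Lemma 3.5 is needed, which is effective and introduces no powers. ∎

**Proposition 3.14.** *Consider an $\mathcal O(F_n)$-pair on $S_n$, with regular parameters and a regular target. Let $\alpha$ be the rank of a given configuration $c$.*

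*(a) If $\alpha\ne\infty$, then $\alpha<\varepsilon_0$.*

*(b) For principal $\theta$, one can compute an ordinal $b<\theta$ such that $\alpha<\theta$ implies $\alpha<b$.*

**Proof.** For $n=0$, every rank other than $\infty$ is below $|Q\times S_0|$.

On $S_{n+1}$, let one automaton $\mathcal B$ recognize the parameters and the target from regular subsets of $S_n$. Put $U=S_n\otimes\mathcal B$. Annotating each letter of a stack with the state reached below it is a homomorphism $S_{n+1}\to U^+$, also for $\mathrm{pop}$. Under this map the parameters and the target are preimages of lifted sets. By Lemma 3.4(a), ranks are preserved.

So by Lemmas 3.8(b) and 3.9(a), either $\alpha=-\infty$, or $\alpha$ is a sum of $h$ values $|s|_\Lambda$. Here $h$ is the length of the stack of $c$, and the summaries $s$ come from a known finite set of tuples. By Lemma 3.4(b), the pairs on $U$ from Sections 3.4 and 3.5 are $\mathcal O(F_n)$-pairs on $S_n$. Their targets $N$ and $N_\Lambda$ are regular and listable by Proposition 3.13. So the induction hypothesis applies to them.

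For (a), take $\xi=\omega$. By Lemma 3.11(a), the ranks of a summand $s$ for $L_\Lambda$ and for $C_\omega$ differ from $\infty$. Hence they are below $\varepsilon_0$, and Lemma 3.11(b) gives $|s|_\Lambda<\varepsilon_0$.

For (b), suppose that $\alpha<\theta$. Then every summand lies outside the set (6).

- If $\theta>\omega$, the induction hypothesis provides an infinite $\omega$-power $\kappa<\theta$ with $\rho(s)<\kappa$, and an $e<\beta$ with $s\notin C_\xi^eN_\Lambda$. So $|s|_\Lambda<(\kappa\xi)^e$, and this bound is below $\theta$ by (5).
- If $\theta=\omega$, it provides a number $k$ above $\rho(s)$ and $\mathrm{br}_{N_\Lambda}(s)$. So $|s|_\Lambda\le k2^k$ by Lemma 3.11(c) and (7).

We compute these bounds for all tuples $s$ and all candidates. Each result is below $\theta$, whether or not the candidate is correct and whether or not $\alpha<\theta$. If $b'$ is the largest of them, then $b=b'h+1$ is as required. ∎

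**Proof of Theorem 3.1.** Let $\Diamond$ describe all steps of the given system, let $\Diamond_1$ describe its ticks, and put $D=\Diamond^*\Diamond_1$. The set of configurations of rank at least $\tau$ is
$$X_\tau=D^\tau(Q\times S_n).$$
Each $(\Diamond,D^\alpha)$ is a jump pair. (Additivity passes to limits because the stages decrease.) Induction on $\gamma$ gives
$$D^{\alpha+\gamma}Y=D^\gamma D^\alpha Y,\qquad D^{\alpha\gamma}Y=(D^\alpha)^\gamma Y.$$
Every $\tau<\varepsilon_0$ is a finite sum of finite, possibly empty, products of principal ordinals. Hence $D^\tau\in\mathcal O(F_n)$, and by Proposition 3.13 the set $X_\tau$ is regular and listable.

We decide whether $c\in X_\tau$ by recursion on $\tau$. For $\tau=0$ the answer is positive.

Let $\tau=\tau'+1$. For each candidate $X$ for $X_{\tau'}$ we can test whether $c\in DX$, since $D$ contains no power. If so, we search for a configuration $d_X\in X$ that is reachable from $c$ by a path ending with a tick. If some $d_X$ lies in $X_{\tau'}$, then $c\in X_\tau$. The converse holds because one candidate is correct. So finitely many recursive calls for $\tau'$ decide the question.

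Let $\tau$ be a limit. Write $\tau=\tau_0+\tau_1\theta$ with $\tau_1\ge1$ and $\theta$ principal. Apply Proposition 3.14(b) to $(\Diamond,D^{\tau_1})$, with each candidate for $X_{\tau_0}$ as the target, and let $b<\theta$ be the largest result. Then
$$c\in X_\tau\iff c\in X_{\tau_0+\tau_1b},$$
and $\tau_0+\tau_1b<\tau$.

The recursion is finitely branching and its ordinal argument decreases, so it terminates.

Whether $c$ has rank $\infty$ is expressible in MSO-logic over $S_n$. This is decidable, because $S_n$ is MSO-interpretable in an $n$-fold Muchnik iteration of a finite structure, and iteration effectively preserves decidability of the MSO-theory [Wal02]. If the rank is not $\infty$, it is below $\varepsilon_0$ by Proposition 3.14(a). We then enumerate Cantor normal forms until we find $\tau$ with $c\in X_\tau\setminus X_{\tau+1}$. This proves (a).

For (b), take the list of candidates for $X_\tau$. As long as two of them define different sets, find a configuration on which they disagree, decide its membership in $X_\tau$, and discard the one that is wrong. A correct candidate is never discarded, so the remaining ones define $X_\tau$. ∎

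Corollary 3.2 follows by Section 2.3.

## 4. Conclusion

We have shown that the order type of a well-ordering in the pushdown hierarchy can be computed from its presentation, as can the rank of any configuration of a higher-order pushdown system. The proof rests on the fact that the decomposition of edges into micro-steps extends to additive operators. We close with three questions.

- Our algorithm terminates by transfinite recursion, and we have not analyzed its running time. Is the problem elementary for each fixed order?
- Unsafe recursion schemes require stacks with a collapse operation, which do not arise by iterating $S\mapsto S^+$. Is the order type of a well-ordered frontier still computable for these schemes?
- Ranks can also be defined for two-player games, where the minimizing player destroys additivity. Are the ordinal values of such games computable on all levels of the hierarchy?
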